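# Branching Brownian motion seen from its tip: the exact speed of convergence in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aïdékon, Berestycki, Brunet and Shi, and independently Arguin, Bovier and Kistler, proved that branching Brownian motion seen from its tip converges in distribution to a decorated Poisson point process. We show that on every bounded window the convergence holds in total variation, and that the distance to the limit is equivalent to a positive constant times $1/t$. The same order holds jointly with the position of the tip, suitably centered. We also show that the last $\zeta$ time units of the path of the extremal particle, with all the particles born from them, converge in total variation if and only if $\zeta=o(t)$. For $1\ll\zeta\ll t$ this distance is equivalent to $(27/(2\pi e^3))^{1/2}\,\zeta/t$.

## 1. Introduction

The extremes of branching Brownian motion have been studied through the F-KPP equation since the work of McKean [19] and Bramson [6]. We use the normalization of Aïdékon, Berestycki, Brunet and Shi [1]. One particle starts at the origin. Particles move as independent Brownian motions with drift $2$ and variance $2$, and each splits in two at rate $1$. The positions at time $t$ are $X_1(t)\le\dots\le X_{N(t)}(t)$, and $\mathscr N(t):=\sum_i\delta_{X_i(t)}$. With these parameters, $\mathbf E\sum_i e^{-X_i(t)}=1$.

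Bramson proved that
$$X_1(t)-m_t\xrightarrow{\ \rm law\ }W,\qquad m_t:=\tfrac32\log t+C_B,\tag{1.1}$$
where $C_B$ is a constant and the distribution function of $W$ is a critical F-KPP travelling wave. Lalley and Sellke [16] expressed the law of $W$ through the limit $Z>0$ of the derivative martingale $\sum_iX_i(t)e^{-X_i(t)}$.

The limit of the whole point measure was found in [1] and [3]. For a constant $C_*>0$,
$$\mathscr N(t)-m_t\xrightarrow{\ \rm law\ }\mathscr L-\log(C_*Z).\tag{1.2}$$
Here $\mathscr L$ is independent of $Z$. It is obtained from a Poisson point measure of intensity $e^x\,dx$ by attaching to each atom an independent copy of a *decoration* $\mathscr Q$. The main result of [1] constructs $\mathscr Q$ from the limit of the time-reversed path of the leftmost particle.

These are statements of weak convergence, with no error bound. In the present work we prove convergence in total variation, for the extremal point measure and for the construction of $\mathscr Q$, and we determine its exact speed.

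## 2. Main results

We write $\|\cdot\|$ for the total variation norm of a signed measure. The distance $d_{\rm TV}$ between two random objects is half the norm of the difference of their laws. Let
$$\mathscr N'(t):=\sum_i\delta_{X_i(t)-X_1(t)},\qquad \mathscr L':=\mathscr L-\min\mathscr L,$$
and realize $W$ as $\min\mathscr L-\log(C_*Z)$. By (1.1) and (1.2), the pair $(X_1(t)-m_t,\mathscr N'(t))$ converges in distribution to $(W,\mathscr L')$. We use the centering
$$\widetilde m_t:=m_t+\frac{3\sqrt\pi}{\sqrt t}-\frac98(5-6\log2)\frac{\log t}{t}.$$

**Theorem 2.1.** *For every $L\ge0$ there is $C_L<\infty$ such that, for all $t\ge1$,*
$$d_{\rm TV}\Big(\big(X_1(t)-\widetilde m_t,\ \mathscr N'(t)|_{[0,L]}\big),\ \big(W,\ \mathscr L'|_{[0,L]}\big)\Big)\le\frac{C_L}{t}.$$

The next theorem shows that for $L>0$ no choice of centering gives a better order. Let $\nu_t$ and $\nu$ be the laws of the restrictions to $[0,L]$ of $\mathscr N'(t)-\delta_0$ and $\mathscr L'-\delta_0$.

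**Theorem 2.2.** *(i) There is an absolute constant $C$ such that, for all $L\ge0$ and $t\ge1$,*
$$\|\nu_t-\nu\|\le C\,\frac{(1+L)^3e^L}{t}.$$
*(ii) For every $L>0$ there is a finite signed measure $\kappa_L\neq0$ such that*
$$\lim_{t\to\infty}\|t(\nu_t-\nu)-\kappa_L\|=0.$$

We now turn to the decoration. Let $X_{1,t}(s)$ be the position at time $s$ of the ancestor of $X_1(t)$, and put $Y_t(s):=X_{1,t}(t-s)-X_1(t)$. Let $\mathscr Q(t,\zeta)$ be the point measure, seen from $X_1(t)$, of the leftmost particle and all particles that separated from it after time $t-\zeta$. Write $\mathbf P_x$ for the law of the process started at $x$, and
$$g(t,x):=\mathbf P_x(X_1(t)\le0).$$

A path $Y$ is *decorated* as follows. Take a Poisson process of times with intensity $2(1-g(s,Y(s)))\,ds$. For each such time $s$, take an independent copy of $\mathscr N(s)$ under $\mathbf P_{Y(s)}(\,\cdot\mid X_1(s)>0)$. Add up these point measures and $\delta_0$.

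Theorem 2.3 of [1] states that, as $t\to\infty$ and then $\zeta\to\infty$, the triple $(Y_t,\mathscr Q(t,\zeta),X_1(t)-m_t)$ converges in distribution to $(Y,\mathscr Q,W')$. Here $Y$ is an explicit process, $\mathscr Q$ is obtained by decorating $Y$, and $W'$ is a copy of $W$ independent of $(Y,\mathscr Q)$. Let $\mathscr Q_\zeta$ be obtained by using only the times $s<\zeta$, and set
$$\Delta(t,\zeta):=d_{\rm TV}\Big(\big(Y_t|_{[0,\zeta]},\,\mathscr Q(t,\zeta),\,X_1(t)-\widetilde m_t\big),\ \big(Y|_{[0,\zeta]},\,\mathscr Q_\zeta,\,W'\big)\Big).$$
The point measures in this distance are not restricted to any window.

**Theorem 2.3.** *There is an absolute constant $C$ such that $\Delta(t,\zeta)\le C\zeta/t$ for all $1\le\zeta\le t$. If $\zeta\to\infty$ and $\zeta/t\to0$, then*
$$\Delta(t,\zeta)\sim\Big(\frac{27}{2\pi e^3}\Big)^{1/2}\,\frac\zeta t.$$
*For $\zeta=\zeta(t)\in[1,t]$, one has $\Delta(t,\zeta)\to0$ if and only if $\zeta=o(t)$.*

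The uniformity in Theorem 2.2 (i) also controls a growing number of particles.

**Corollary 2.4.** *If $n=o(t/(\log t)^3)$, the total variation distance between the $n$ leftmost atoms of $\mathscr N'(t)$ and those of $\mathscr L'$ tends to $0$.*

*Proof.* Choose $L=L(t)$ with $ne^{-L}\to0$ and $(1+L)^3e^L/t\to0$. The number of Poisson atoms in $(\min\mathscr L,\min\mathscr L+L]$ is geometric with parameter $e^{-L}$. So $\mathscr L'([0,L])\ge n$ with probability at least $1-ne^{-L}$, and Theorem 2.2 (i) applies. $\square$

Section 3 discusses earlier work and the method. Section 4 expresses the laws above through a linear equation with values in a Banach algebra, which is analysed in Sections 5 and 6. Theorems 2.2 and 2.3 are proved in Sections 7 and 8. Theorem 2.1 is proved last, in Section 9, without using Section 8.

## 3. Related results and discussion

Theorems 2.1, 2.2 and 2.3 sharpen, respectively, the convergence (1.2), Corollary 2.2 of [1] and Theorem 2.3 of [1]. The results of [1, 3] have been extended to branching random walks by Madaule [18] and enriched with genealogical information by Bovier and Hartung [5]. Cortines, Hartung and Louidor [10] take the limits in $t$ and $\zeta$ simultaneously, in the weak sense.

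Much is now known about the limit objects: see [10, 14, 20] for their level sets and [9] for their characterization as fixed points. Kim and Zeitouni [15] and Hartung, Louidor and Wu [14] compare the limiting path $Y$ at large times with a Bessel process. The comparison in [14] is in total variation, but it does not concern the approach of $Y_t$ to $Y$. We know of no earlier total variation rate for the extremal point measure or the decoration.

The closest quantitative results concern the scalar F-KPP equation. The term $3\sqrt{\pi/t}$ in $\widetilde m_t$ was predicted by Ebert and van Saarloos [11] and proved by Nolen, Roquejoffre and Ryzhik [21]. The next term was predicted by Berestycki, Brunet and Derrida [4] and proved by Graham [12], who expands the solution beyond order $1/t$. See also [2] for the rate of convergence in shape. Through McKean's representation, Graham's theorem gives the rate $1/t$ for individual Laplace functionals, with constants depending on the test function. Total variation requires a bound that is uniform over all events. We use his theorem only to make the centering explicit.

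Brunet and Derrida [7, 8] showed that the statistics seen from the tip are encoded in the dependence of the front position on the initial condition. A $1/t$ correction appears in their numerical study of the mean gaps.

Our method is as follows. The law of the particles in a window solves the F-KPP equation in a convolution algebra of measures. The law seen from the tip is the integral of one solution of the linearized equation. The space derivative of the nonlinear solution is another, and its integral is exactly the unit of the algebra. A combination of the two, with coefficients in the algebra, has no component on the slowest mode and therefore gains a factor $1/t$. The corrections of order $t^{-1/2}$ and $(\log t)/t$ cancel without being computed.

Several ingredients are borrowed. The spinal formula comes from [1]. The comparison with a Dirichlet heat equation in self-similar variables comes from [13, 21, 12], and the link between its second eigenfunction and the order $1/t$ is in [12]. Spezzano [22] discusses, numerically and under unproved hypotheses, how a change of initial data acts as a shift in space and time. The perturbation argument of Proposition 5.3 is of the type introduced by Levinson [17].

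We do not obtain a rate in the random frame $m_t-\log(C_*Z)$ used in Theorem 2.1 of [1]. Nor do we claim that the dependence on $L$ in Theorem 2.2 (i) is optimal.

## 4. A measure-valued F-KPP equation

Fix $L\ge0$. Until Section 9, constants $C$ do not depend on $L$ unless we say so. Let $\beta$ be a Brownian motion with generator $\partial_x^2$. Its transition density is $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and we put $p:=p_1$.

A first moment bound gives
$$g(t,x)\le\min(e^{-x},e^{t-2x}).\tag{4.1}$$
The next bounds follow from McKean's monotone convergence to the travelling wave ([19], recalled in [1, Fact 9.1]) and the tails of that wave, whose exponents are $1$ and $\sqrt2-1$.

**Fact 4.1.** *For $t\ge1/2$ and $y\ge0$,*
$$\mathbf P(X_1(t)\le m_t-y)\le C(1+y)e^{-y},\qquad \mathbf P(X_1(t)\ge m_t+y)\le Ce^{-y/3}.$$
*In particular, $M(t):=\mathbf E X_1(t)=m_t+\mathbf EW+o(1)$.*

We also use Theorem 2.4 of [1], written backward in time.

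**Fact 4.2.** *The law of $Y_t$ has density $\exp\big(-\beta_t-2\int_0^tg(s,\beta_s)\,ds\big)$ with respect to that of $\beta|_{[0,t]}$ started at $0$, and $X_1(t)=-Y_t(t)$. Given $Y_t$, the measure $\mathscr N'(t)$ is obtained by decorating $Y_t$ on $[0,t]$, and $\mathscr Q(t,\zeta)$ by decorating it on $[0,\zeta]$.*

Consider finite signed measures on the set of finite configurations of $[0,L]$. Let $\mathbb A$ consist of those whose restriction to $n$-point configurations is absolutely continuous with respect to Lebesgue measure, for each $n$. The product on $\mathbb A$ is convolution, which for probability measures is independent superposition. Then $(\mathbb A,\|\cdot\|)$ is a separable commutative Banach algebra. Its unit $1$ is the Dirac mass at the empty configuration $\emptyset$. For $L=0$ we have $\mathbb A=\mathbb R$.

For $t>0$ define
$$\mu(t,x):=\mathbf P_x\big(\mathscr N(t)|_{[0,L]}\in\cdot\,,\ X_1(t)>0\big),\qquad u:=1-\mu.$$
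Given the genealogical tree, the positions form a nondegenerate Gaussian vector, so $\mu(t,x)\in\mathbb A$. By definition,
$$\|\mu(t,x)\|=1-g(t,x),\qquad\|u(t,x)\|\le2g(t,x-L).\tag{4.2}$$

**Lemma 4.3.** *The $\mathbb A$-valued function $\mu$ is smooth on $[1,\infty)\times\mathbb R$, with bounded derivatives, and*
$$\partial_t\mu=\partial_x^2\mu+2\partial_x\mu+\mu^2-\mu.\tag{4.3}$$
*Moreover, with suprema taken over $[t-\frac12,t]\times[x-1,x+1]$,*
$$\|\partial_x\mu(t,x)\|+\|\partial_t\mu(t,x)\|\le C\min(\sup\|u\|,\ \sup\|\mu\|).\tag{4.4}$$

*Proof.* Conditioning on the first branching gives (4.3) in integral form. Hence, for every linear form $\ell$ of norm one, both $\ell(\mu)$ and $\ell(u)$ solve a scalar heat equation with constant drift and source $\mp\ell(u\mu)$. This source is bounded by $\|u\|\,\|\mu\|$, and $\|\mu\|\le1$, $\|u\|\le2$.

Interior parabolic estimates hold uniformly in $\ell$. They bound the Hölder norms of $u$ and $\mu$ on a smaller cylinder by $C\sup\|u\|$ and $C\sup\|\mu\|$ respectively. The Hölder norm of $u\mu$ then obeys both bounds. The Schauder estimates, again uniform in $\ell$, give differentiability in norm and (4.4). Iterating gives the higher derivatives. $\square$

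For $s<t$ put $\mathcal E_{s,t}:=\exp\big(-2\int_s^tu(r,\beta_r)\,dr\big)\in\mathbb A$. Since $\mathcal E_{s,t}=e^{-2(t-s)}\exp\big(2\int_s^t\mu(r,\beta_r)\,dr\big)$,
$$\|\mathcal E_{s,t}\|\le e^{-2\int_s^tg(r,\beta_r)\,dr},\qquad\|\mathcal E_{s,t}-1\|\le2\int_s^t\|u(r,\beta_r)\|\,dr.\tag{4.5}$$
The second bound follows from the first by differentiating $\mathcal E_{s,t}$ in $t$. Define
$$K_{s,t}(x,x'):=p_{t-s}(x'-x)\,\mathbf E[\mathcal E_{s,t}\mid\beta_s=x,\ \beta_t=x'].$$
These kernels satisfy the Chapman–Kolmogorov identity. We call an $\mathbb A$-valued function $w$ a *solution on $[s,\infty)$* if $\int\|w(s,x)\|(1+|x|)^5dx<\infty$ and
$$w(t,x')=\int w(s,x)K_{s,t}(x,x')\,dx,\qquad t>s.$$
This is the Feynman–Kac form of $\partial_tw=\partial_x^2w-2uw$. Linear combinations of solutions, with coefficients in $\mathbb A$, are solutions.

**Lemma 4.4.** *The functions*
$$w_0(t,x):=K_{0,t}(0,x),\qquad w_1:=e^x\partial_x\mu,\qquad w_2:=e^x\partial_t\mu$$
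*are solutions on $[1,\infty)$. The joint law of $-X_1(t)$ and $(\mathscr N'(t)-\delta_0)|_{[0,L]}$ is $e^{-x}w_0(t,x)\,dx$, and*
$$\int e^{-x}w_0(t,x)\,dx=\nu_t,\qquad\int e^{-x}w_1(t,x)\,dx=1.\tag{4.6}$$
*Each $w\in\{w_0,w_1,w_2\}$ satisfies*
$$\|w(1,x)\|\le Ce^{L-|x-L|},\tag{4.7}$$
$$t^{3/2}\|w(t,y-m_t)\|\le Ce^{4y/3}\qquad(t\ge1,\ y\in\mathbb R).\tag{4.8}$$

*Proof.* Decorate a path $\beta$ on $[0,t]$, remove $\delta_0$ and restrict to $[0,L]$. The result has the compound Poisson law $\exp\big(2\int_0^t(\mu-1+g)(s,\beta_s)\,ds\big)$. Multiplying by the density in Fact 4.2 gives $e^{-\beta_t}\mathcal E_{0,t}$, which identifies the joint law. The second identity in (4.6) holds because $\mu(t,-\infty)=0$ and $\mu(t,+\infty)=1$.

Differentiating (4.3) shows that $w_1$ and $w_2$ solve $\partial_tw=\partial_x^2w-2uw$, and Itô's formula gives the Feynman–Kac form. Their bounds follow from (4.4), (4.2), (4.1) and Fact 4.1. Finally, $w_0(t,x)$ is a positive measure of mass $e^x|\partial_xg(t,x)|$. This mass is the function $w_1$ of the case $L=0$, so the bounds hold for $w_0$ too. $\square$

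## 5. The linear equation on the diffusive scale

The *profile* of a solution at time $t$, and the norm we use for profiles, are
$$\widehat w_t(\eta):=t\,w(t,\eta\sqrt t),\qquad\|f\|_*:=\int_{\mathbb R}\|f(\eta)\|(1+|\eta|)^5\,d\eta.$$
Let $D_\lambda$ map the profile at time $s$ to the profile at time $\lambda s$ for the heat equation on $(0,\infty)$ with Dirichlet condition. With $r=\lambda^{-1/2}$ and $k_r(\eta,\eta'):=p_{1-r^2}(\eta'-r\eta)$,
$$D_\lambda f(\eta')=\mathbf 1_{\{\eta'>0\}}\int_0^\infty\frac{(k_r-k_{-r})(\eta,\eta')}{r}\,f(\eta)\,d\eta.$$
We have $D_\lambda D_{\lambda'}=D_{\lambda\lambda'}$, and we let $D_1$ be the identity. Put
$$\phi_1(\eta):=\eta\,p(\eta)\mathbf 1_{\{\eta>0\}},\qquad\phi_3(\eta):=\tfrac1{24}(\eta^3-6\eta)p(\eta)\mathbf 1_{\{\eta>0\}},$$
$$\pi_1f:=\int_0^\infty\eta f(\eta)\,d\eta,\qquad\pi_3f:=\int_0^\infty(\eta^3-6\eta)f(\eta)\,d\eta.$$
Then $D_\lambda\phi_1=\phi_1$, $D_\lambda\phi_3=\lambda^{-1}\phi_3$ and $\pi_i\phi_j=\mathbf 1_{\{i=j\}}$.

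**Lemma 5.1.** *For $\lambda=1$ and for all $\lambda\ge2$,*
$$\|D_\lambda f-(\pi_1f)\phi_1-\lambda^{-1}(\pi_3f)\phi_3\|_*\le C\lambda^{-2}\|f\|_*.$$

*Proof.* The case $\lambda=1$ is clear. For $\lambda\ge2$ and $\eta>0$, we must bound the norm of
$$\eta'\mapsto \mathbf 1_{\{\eta'>0\}}\,r^{-1}(k_r-k_{-r})(\eta,\eta')-\eta\phi_1(\eta')-r^2(\eta^3-6\eta)\phi_3(\eta')$$
by $Cr^4(1+\eta)^5$. If $r\eta>1$, each of the three terms obeys this bound.

If $r\eta\le1$, use Taylor's formula in $r$. At $r=0$ we have $\partial_rk_r=-\eta\,p'(\eta')$ and $\partial_r^3k_r=-(\eta^3-6\eta)p'''(\eta')$. On $(0,\infty)$ we have $\phi_1=-2p'$ and $\phi_3=-p'''/3$. The even terms cancel, and $\|\partial_\rho^5k_\rho(\eta,\cdot)\|_*\le C(1+\eta)^5$ for $|\rho|\le r$. $\square$

Set $\delta(s):=\big((L+\log s)/\sqrt s\big)^{1/2}$.

**Lemma 5.2.** *If $w$ is a solution on $[s,\infty)$, $s\ge2$ and $\lambda\in[2,4]$, then*
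$$\|\widehat w_{\lambda s}-D_\lambda\widehat w_s\|_*\le C\delta(s)\|\widehat w_s\|_*.$$

*Proof.* Start $\beta$ at $\eta\sqrt s$ at time $s$, and let $\underline\beta$ be its minimum on $[s,\lambda s]$. Put $\Theta:=\|\mathcal E_{s,\lambda s}-\mathbf 1_{\{\underline\beta>0\}}\|\le2$. The left-hand side is at most
$$\sqrt\lambda\int\|\widehat w_s(\eta)\|\ \mathbf E\big[\Theta\,(1+|\beta_{\lambda s}|/\sqrt{\lambda s})^5\big]\,d\eta.$$
By the Cauchy–Schwarz inequality, it suffices to prove $\mathbf E\Theta\le C\delta(s)^2$ uniformly in $\eta$.

Let $d:=L+J\log s$. By Fact 4.1, we can choose an absolute constant $J\ge4$ such that $g(r,x)\ge1/2$ for $r\in[s,4s]$ and $x\le-d/2$. There are three cases.

- If $\underline\beta>d$, then (4.5), (4.2) and (4.1) give $\Theta\le12s^{1-J}$.
- The event $|\underline\beta|\le d$ has probability at most $Cd/\sqrt s$, because the density of $\underline\beta$ is bounded by $C/\sqrt s$.
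- If $\underline\beta<-d$, then $\Theta\le e^{-T}$, where $T$ is the time spent below $-d/2$. Either $T\ge s$, or the path visits both $-d$ and $-d/2$. In the latter case it hits $-3d/4$ and then leaves $(-d,-d/2)$ before time $\lambda s$. The Laplace transform at $1$ of this exit time is $1/\cosh(d/4)$. So this case contributes at most $e^{-s}+2s^{-J/4}$.

Adding the three contributions proves the lemma. $\square$

**Proposition 5.3.** *There is an absolute constant $C_0\ge2$ with the following property. Let $w$ be a solution on $[s,\infty)$ with $s\ge t_L:=C_0(1+L)^2$, and let $t\ge2s$. All limits are in $\|\cdot\|_*$ as $t\to\infty$.*

*(i) We have $\|\widehat w_t\|_*\le C\|\widehat w_s\|_*$, and $\widehat w_t\to a(w)\phi_1$ for some $a(w)\in\mathbb A$. The map $a$ is $\mathbb A$-linear.*

*(ii) If $a(w)=0$, then $t\widehat w_t\to b(w)\phi_3$ for some $b(w)\in\mathbb A$. Moreover $\|\widehat w_t\|_*\le C\frac st\|\widehat w_s\|_*$ and*
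$$\Big\|\frac ts\widehat w_t-(\pi_3\widehat w_s)\phi_3\Big\|_*\le C\Big(\delta(s)+\frac st\Big)\|\widehat w_s\|_*.\tag{5.1}$$

*(iii) If $a(w)=b(w)=0$, then $\|\widehat w_t\|_*=O(t^{-2})$.*

*Proof.* Let $f_n:=\widehat w_{2^ns}$, $e_0:=f_0$ and $e_k:=f_k-D_2f_{k-1}$ for $k\ge1$. By Lemma 5.2,
$$\|e_k\|_*\le\varepsilon_k\|f_{k-1}\|_*,\qquad\text{where}\quad\sum_{k\ge1}\varepsilon_k\le C\delta(s).\tag{5.2}$$
Taking $C_0$ large makes $\delta(s)$ as small as we wish, uniformly in $L$. Since $f_n=\sum_{k\le n}D_{2^{n-k}}e_k$, Lemma 5.1 gives
$$f_n=\phi_1\sum_{k\le n}\pi_1e_k+2^{-n}\phi_3\sum_{k\le n}2^k\pi_3e_k+O\Big(\sum_{k\le n}4^{k-n}\|e_k\|_*\Big).\tag{5.3}$$
It is enough to argue along $t=2^ns$. For $t\in[2^{n+1}s,2^{n+2}s]$, one more application of Lemma 5.2 from time $2^ns$ then gives the claims.

(i) By (5.3), $\|f_n\|_*\le C\sum_{k\le n}\|e_k\|_*$. Gronwall's lemma and (5.2) give $\sup_n\|f_n\|_*\le C\|f_0\|_*$. Hence $\sum\|e_k\|_*<\infty$, and (5.3) gives the limit with $a(w)=\sum_k\pi_1e_k$.

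(ii) If $a(w)=0$, the first sum in (5.3) equals $-\sum_{k>n}\pi_1e_k$. Therefore
$$\|f_n\|_*\le C\sum_{k\ge0}\min(1,2^{k-n})\|e_k\|_*.\tag{5.4}$$
The number $S_N:=\sup_n2^{n\wedge N}\|f_n\|_*$ is finite by (i). Since $2^{n\wedge N}\min(1,2^{k-n})\le2^{k\wedge N}$, (5.4) and (5.2) give
$$S_N\le C\|f_0\|_*+C\delta(s)S_N.$$
Absorbing the last term and letting $N\to\infty$ yields $\|f_n\|_*\le C2^{-n}\|f_0\|_*$. Thus $\sum_{k\ge1}2^k\|e_k\|_*\le C\delta(s)\|f_0\|_*$. Inserting this in (5.3) gives (5.1), and the limit with $b(w)=s\sum_k2^k\pi_3e_k$.

(iii) Now both of the first two sums in (5.3) can be replaced by minus their tails. So (5.2) and (5.4) hold, up to a constant factor, for the sequences $2^nf_n$ and $2^ke_k$. The first of these is bounded by (ii). The same absorption argument gives $\|2^nf_n\|_*=O(2^{-n})$. $\square$

## 6. The linear equation near the front

The integrals (4.6) are carried by the region $x=-m_t+O(1)$. We now transfer the information on profiles to this region.

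Let $\theta:=5/4$, so that $\theta^2+\frac14<2$. By Fact 4.1, we can fix $y_0>0$ such that, for $t\ge2$, we have $m_t+y_0\ge0$ and
$$2g(r,y-m_t)\ge\theta^2+\tfrac14\qquad\text{for }r\in[t/2,t],\ y\le1-y_0.\tag{6.1}$$
Write $\bar y:=y+y_0$ and
$$q(y):=\theta^2\mathbf 1_{\{\bar y\le0\}},\qquad h(y):=\begin{cases}e^{\theta\bar y},&\bar y\le0,\\1+\theta\bar y,&\bar y\ge0,\end{cases}\qquad H(y):=(1+\bar y_+)^2h(y).$$
Then $h''=qh$ and $\int e^{-y}H(y)\,dy<\infty$. Let $P_\tau$ be the semigroup of $\partial_y^2-q$. By (4.5) and (6.1), every solution satisfies
$$\|w(t,y-m_t)\|\le P_{t-s}\big[\|w(s,\cdot-m_t)\|\big](y),\qquad t/2\le s<t.\tag{6.2}$$

**Lemma 6.1.** *Let $1<\lambda\le2$ and $t-t/\lambda\ge1$. For every solution $w$ on $[t/\lambda,\infty)$ and every $y\ge-\sqrt t$,*
$$t^{3/2}\|w(t,y-m_t)\|\le C_\lambda\,h(y)\,\|\widehat w_{t/\lambda}\|_*.$$

*Proof.* We first show that
$$P_\tau1(y)\le Ch(y)\tau^{-1/2}+e^{-\tau/2}.$$
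Let $T$ be the hitting time of $-y_0$. On $\{T\le\tau/2\}$, the weight accumulated before $T$ has mean at most $\min(1,e^{\theta\bar y})$. By the arcsine law, the weight over the next $\tau/2$ time units has mean at most $C\tau^{-1/2}$. The event $\{T>\tau/2\}$ has probability at most $C\bar y\,\tau^{-1/2}$ if $\bar y>0$, and carries weight at most $e^{-\tau/2}$ if $\bar y<0$. This proves the bound.

The kernel of $P_{\tau/2}$ is at most $C\tau^{-1/2}$. Hence, for $f\ge0$ and $\tau\ge1$,
$$P_\tau f(y)\le C\big(h(y)\tau^{-1}+e^{-\tau/4}\big)\int f.$$
Take $s=t/\lambda$ and $\tau=t-s$. For $y\ge-\sqrt t$ we have $e^{-\tau/4}\le C_\lambda h(y)/t$. We conclude by (6.2) and $\int\|w(s,x)\|\,dx\le s^{-1/2}\|\widehat w_s\|_*$. $\square$

If $w$ also satisfies (4.8), that bound covers the region $y<-\sqrt t$. We then have
$$\sup_{y\in\mathbb R}\frac{t^{3/2}\|w(t,y-m_t)\|}{h(y)}+\int e^{-x}\|w(t,x)\|\,dx\le C\big(\|\widehat w_{t/2}\|_*+e^{-\sqrt t/12}\big).\tag{6.3}$$

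**Lemma 6.2.** *The element $A:=a(w_1)$ is invertible in $\mathbb A$. For $L=0$ it is a number $a_0>0$.*

*Proof.* Let $I(t):=\int e^xu(t,x)\,dx$. An integration by parts gives $I(t)=\int w_1(t,x)\,dx$. Since $\int\phi_1=\pi^{-1/2}$,
$$A=\lim_{t\to\infty}\sqrt{\pi t}\;I(t).\tag{6.4}$$
In particular $a_0\ge0$. If $a_0$ were $0$, then (6.3) would contradict the second identity in (4.6).

For general $L$, the measure $u(t,x)$ is nonpositive away from $\emptyset$, and its signed total mass is $g(t,x)$. By (6.4), $A$ is nonpositive away from $\emptyset$ and has signed total mass $a_0$. Thus $A=(a_0+\|\Lambda\|)-\Lambda$ for a positive measure $\Lambda\in\mathbb A$, and the Neumann series inverts $A$. $\square$

The next lemma says that a solution with profile $b\phi_3$ is, near the front, a multiple of $w_1$.

**Lemma 6.3.** *Let $1<\lambda\le2$, and let $t$ exceed a threshold depending only on $\lambda$ and $L$. For every solution $w$ on $[t/\lambda,\infty)$, every $b\in\mathbb A$ and every $y\ge-\sqrt t$,*
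$$t^{3/2}\big\|\big(w+\tfrac14bA^{-1}w_1\big)(t,y-m_t)\big\|\le H(y)\Big(C_\lambda\|\widehat w_{t/\lambda}-\lambda b\phi_3\|_*+C(\lambda-1)\|b\|\Big).$$

*Proof.* Let $s=t/\lambda$. The profile at time $s$ of the solution on the left is
$$(\widehat w_s-\lambda b\phi_3)+\tfrac14bA^{-1}(\widehat w_{1,s}-A\phi_1)+b\psi,\qquad\psi:=\lambda\phi_3+\tfrac14\phi_1.$$
We evolve the three terms separately. Lemma 6.1 handles the first two. The norm of the second is $o(1)\|b\|$, so its contribution is at most $(\lambda-1)\|b\|H(y)$ for large $t$.

For the third, the explicit formulas give $|\psi(\eta)|\le(\lambda-1)\eta_++\eta_+^3$. At $x=y-m_t\le\bar y$, the corresponding data at time $s$ have norm at most
$$\|b\|\,s^{-3/2}\big((\lambda-1)h(y)+\bar y_+^3/s\big).$$
We have $P_\tau h\le h$. We also have $P_\tau[\bar y_+^3]\le\bar y_+^3+6\tau h$, because the right-hand side is a nonnegative supersolution. Since $(t-s)/s=\lambda-1$, (6.2) bounds the contribution of the third term by $C\|b\|(\lambda-1+1/t)H(y)$. $\square$

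## 7. The process seen from its tip: proof of Theorem 2.2

*Proof of (i).* Put
$$\nu^*:=a(w_0)A^{-1},\qquad w:=w_0-\nu^*w_1.$$
Then $a(w)=0$, and by (4.6),
$$\nu_t-\nu^*=\int e^{-x}w(t,x)\,dx.\tag{7.1}$$
By (6.3), $\nu_t\to\nu^*$ in norm. Weak convergence of $\mathscr N'(t)$ gives $\nu^*=\nu$ whenever $\mathscr L'$ has almost surely no atom at $L$. This covers all but countably many $L$, and the others follow by restriction from a larger window.

In particular $\|\nu^*\|=1$, so $w$ satisfies (4.7) and (4.8) with absolute constants. Since $\|K_{1,t}(x,x')\|\le p_{t-1}(x'-x)$,
$$\|\widehat w_{t_L}\|_*\le C\sqrt{t_L}\int e^{L-|x-L|}\big(1+|x|/\sqrt{t_L}\big)^5dx\le C(1+L)e^L.$$
Proposition 5.3 (ii) and (6.3) now give
$$\int e^{-x}\|w_0(t,x)-\nu w_1(t,x)\|\,dx\le C\,\frac{(1+L)^3e^L}{t},\qquad t\ge4t_L.\tag{7.2}$$
With (7.1), this proves (i) for $t\ge4t_L$. For smaller $t$ the bound is trivial. $\square$

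*Proof of (ii).* Here constants may depend on $L>0$. Put $\kappa_L:=-\frac14b(w)A^{-1}$. For each $\lambda\in(1,2]$, Proposition 5.3 (ii) gives $t\widehat w_{t/\lambda}\to\lambda b(w)\phi_3$. Apply Lemma 6.3 at time $t$ to the solution $w$ multiplied by the number $t$, and use (4.8) for $y<-\sqrt t$. Letting $t\to\infty$ and then $\lambda\downarrow1$, we obtain
$$\int e^{-x}\|t\,w(t,x)-\kappa_Lw_1(t,x)\|\,dx\to0.\tag{7.3}$$
By (7.1) and (4.6), $t(\nu_t-\nu)\to\kappa_L$.

It remains to show that $\kappa_L\ne0$. Suppose that $\kappa_L=0$. Then $b(w)=0$, and Proposition 5.3 (iii) with (6.3) gives
$$\|\nu_t-\nu\|=O(t^{-2}).\tag{7.4}$$
We show that this is incompatible with the logarithm in (1.1).

Let $n$ be a large integer, $T=n^2$, $\varepsilon=1/n$ and $t\in[T,3T]$. For a configuration $\xi$ of $[0,L]$, run the branching Brownian motion from $\delta_0+\xi$ for time $\varepsilon$ and truncate its minimum to $[-L/2,L/2]$. Call $\Psi_\varepsilon(\xi)$ the expectation of the result.

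Put $d_i:=X_i(t)-X_1(t)$. Let $\mathcal B$ be the event that some particle $i$ has a descendant at time $t+\varepsilon$ at distance more than $(L\vee d_i)/2$ from $X_i(t)$. Outside $\mathcal B$, the increment $X_1(t+\varepsilon)-X_1(t)$ lies in $[-L/2,L/2]$, and the new minimum descends from a particle with $d_i\le L$. For some $c>0$ and all large $n$, a first moment bound gives
$$\mathbf P(\mathcal B\mid\mathscr N(t))\le C\sum_ie^{-(L\vee d_i)^2/(64\varepsilon)}\le Ce^{-cn}\sum_ie^{-d_i}=Ce^{-cn}e^{X_1(t)}\sum_ie^{-X_i(t)}.$$
By Fact 4.1, $X_1(t)\le m_t+12\log T$ except with probability $O(T^{-4})$. Hence $\mathbf P(\mathcal B)=O(T^{-4})$.

The increment has a bounded second moment, again by Fact 4.1. The Cauchy–Schwarz inequality and (7.4) therefore give, uniformly in $t\in[T,3T]$,
$$M(t+\varepsilon)-M(t)=\nu_t(\Psi_\varepsilon)+O(T^{-2})=\nu(\Psi_\varepsilon)+O(n^{-4}).$$
Sum this over the $n^3$ steps of $[T,2T]$, and over those of $[2T,3T]$. Subtracting the two sums gives
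$$M(3T)-2M(2T)+M(T)=O(1/n).$$
By Fact 4.1, the left-hand side tends to $\frac32\log\frac34\ne0$. This is a contradiction. $\square$

**Remark.** The correction $\kappa_L$ is the same for every finite initial configuration $x_1,\dots,x_k$. Indeed, the law seen from the tip is then
$$\int\sum_ie^{-x-x_i}w_0(t,x+x_i)\prod_{j\ne i}\mu(t,x+x_j)\,dx.$$
By (7.3), this equals $(\nu+\kappa_L/t)\int\partial_x\prod_j\mu(t,x+x_j)\,dx+o(1/t)$, and the last integral is $1$.

## 8. The decoration point measure: proof of Theorem 2.3

In this section $L=0$. Thus $\mathbb A=\mathbb R$, $u=g$, $w_0=w_1\ge0$ and $A=a_0$. The time $t_L$ of Proposition 5.3 equals $C_0$.

*Reduction to two variables.* For a Borel set $B$, let $w_B$ be the solution on $[\zeta,\infty)$ with $w_B(\zeta,x)=\mathbf 1_B(x)w_0(\zeta,x)$. By Fact 4.2,
$$\mathbf P\big(Y_t(\zeta)\in B,\ -X_1(t)\in dx\big)=e^{-x}w_B(t,x)\,dx.$$
Put
$$\gamma(B):=a(w_B)/a_0\in[0,1],\qquad v_B:=w_B-\gamma(B)w_0.$$
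Then $a(v_B)=0$ and $|v_B|\le w_0$. So $v_B$ satisfies (4.8), and its profiles are bounded in $\|\cdot\|_*$, uniformly in $B$, $\zeta$ and time. Apply Proposition 5.3 (ii) from time $s=\zeta\vee C_0$, and then (6.3). For $t\ge4s$ and all $y$,
$$\sup_B\ t^{3/2}|v_B(t,y-m_t)|\le C\,h(y)\,\zeta/t.\tag{8.1}$$
Integrating against $e^{-y}$ shows that $\mathbf P(Y_t(\zeta)\in B)\to\gamma(B)$ uniformly in $B$. Hence $\gamma$ is the law of $Y(\zeta)$.

By Fact 4.2 and the Markov property, the conditional law of $(Y_t|_{[0,\zeta]},\mathscr Q(t,\zeta))$ given $(Y_t(\zeta),X_1(t))$ depends only on $\zeta$ and $Y_t(\zeta)$. It is that of a Brownian bridge tilted by $\exp(-2\int_0^\zeta g(r,\beta_r)\,dr)$ and then decorated. Letting $t\to\infty$ shows that the same kernel, applied to $\gamma$, gives the law of $(Y|_{[0,\zeta]},\mathscr Q_\zeta)$.

Define $\Delta^\circ(t,\zeta)$ like $\Delta(t,\zeta)$, but with $W'$ replaced by an independent copy of $X_1(t)-\widetilde m_t$. Theorem 2.1 with $L=0$ gives $|\Delta-\Delta^\circ|\le C/t$. Since the conditional kernels agree, $\Delta^\circ$ is the distance between the law of $(Y_t(\zeta),X_1(t))$ and the product of $\gamma$ with the law of $X_1(t)$. For each $x$, the signed measure $B\mapsto v_B(t,x)$ has total mass zero. Therefore
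$$\Delta^\circ(t,\zeta)=\int e^{-x}\sup_Bv_B(t,x)\,dx.\tag{8.2}$$
Now (8.1) gives $\Delta\le C\zeta/t$ for $t\ge4s$. For $t<4s$ this bound is trivial.

*The equivalent.* Let $\zeta\to\infty$ and $\zeta/t\to0$. All error terms below are uniform in $B$. Put $b_B:=\pi_3\widehat v_{B,\zeta}$. Since $\widehat w_{0,\zeta}\to a_0\phi_1$ and $\pi_3\phi_1=0$,
$$-\frac{b_B}{4a_0}=\int_0^\infty\mathbf 1_B(\eta\sqrt\zeta)\Big(\frac32-\frac{\eta^2}4\Big)\eta^2p(\eta)\,d\eta+o(1).\tag{8.3}$$
By (5.1), the profile of $(t/\zeta)v_B$ at time $t/\lambda$ is $\lambda b_B\phi_3+o(1)$, for each fixed $\lambda\in(1,2]$. Lemma 6.3, followed by $\lambda\downarrow1$, gives
$$\frac t\zeta\,v_B(t,y-m_t)=-\frac{b_B}{4a_0}\,w_0(t,y-m_t)+o(1)\,t^{-3/2}H(y),$$
uniformly in $y\ge-\sqrt t$. The region $y<-\sqrt t$ is negligible in (8.2), by (4.8).

The integral in (8.3) is largest for $B=[0,\sqrt{6\zeta}]$. Using $\int e^{-x}w_0(t,x)\,dx=1$, we conclude that
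$$\frac t\zeta\,\Delta^\circ(t,\zeta)\to\int_0^{\sqrt6}\Big(\frac32-\frac{\eta^2}4\Big)\eta^2p(\eta)\,d\eta=\Big[\tfrac12\eta^3p(\eta)\Big]_0^{\sqrt6}=\Big(\frac{27}{2\pi e^3}\Big)^{1/2}.$$
The same limit holds for $\Delta$, because $1/t=o(\zeta/t)$.

Finally, removing the point measures from the triples does not change $\Delta^\circ$, so $\Delta^\circ(t,\zeta)$ is nondecreasing in $\zeta$. The equivalent just proved shows that $\liminf_{t\to\infty}\Delta^\circ(t,\varepsilon t)>0$ for every small $\varepsilon>0$. Hence $\Delta\to0$ forces $\zeta=o(t)$. $\square$

## 9. Proof of Theorem 2.1

Constants may now depend on $L$, and we may assume that $t$ is large. We first center at $\overline m_t:=M(t)-\mathbf EW=m_t+o(1)$. Write
$$\mu_t(y):=\mu(t,y-\overline m_t),\qquad u_t:=1-\mu_t,$$
and use primes for derivatives in $y$. In view of (7.2), our task is to show that $\mu_t'$ converges in $L^1$ at speed $1/t$. By (4.2), (4.4) and Fact 4.1, for $y\ge0$,
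$$\|u_t(y)\|+\|\mu_t'(y)\|\le C(1+y)e^{-y},\qquad\|\mu_t(-y)\|+\|\mu_t'(-y)\|\le Ce^{-y/3}.\tag{9.1}$$
We need one estimate for ordinary differential equations. Let $q_1(y):=(\theta^2+\frac14)\mathbf 1_{\{\bar y\le0\}}$.

**Lemma 9.1.** *Let $R\ge0$, and let $z$ be a bounded $\mathbb A$-valued $C^2$ function on $(-\infty,R]$. Suppose that $\|z''-Vz\|\le\varepsilon h$, where $V$ is continuous and $\|2-V\|\le2-q_1$. Then*
$$\|z(y)\|\le Ch(y)\Big(\frac{\|z(R)\|}{1+R}+\varepsilon(1+R)^2\Big),\qquad y\le R.$$

*Proof.* Start $\beta$ at $y$ and let $T$ be its hitting time of $R$. As in (4.5), $\|\exp(-\int V(\beta))\|\le\exp(-\int q_1(\beta))$. Itô's formula gives
$$\|z(y)\|\le\|z(R)\|\,\mathbf Ee^{-\int_0^Tq_1(\beta)}+\varepsilon\,\mathbf E\int_0^Te^{-\int_0^rq_1(\beta)}h(\beta_r)\,dr.$$
Since $h''\le q_1h$, the first expectation is at most $h(y)/h(R)$. The function $\psi:=(1+R+y_0)^2h-\bar y_+^2-\bar y_+^3$ is nonnegative on $(-\infty,R]$ and satisfies $-\psi''+q_1\psi\ge h/4$. So the second expectation is at most $4\psi(y)$. $\square$

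By (4.2) and (6.1), the hypothesis on $V$ holds for $V=u_t+u_{t'}$ when $t$ and $t'$ are large, and for limits of such functions.

*Step 1: $\mu_t$ is almost a travelling wave.* Recall $I(t)=\int e^xu(t,x)\,dx$. By (4.3),
$$-\frac{dI}{dt}=\int w_2(t,x)\,dx=\int e^xu(t,x)^2\,dx.$$
Proposition 5.3 (i) gives $-\sqrt{\pi t}\,dI/dt\to a(w_2)$. Since $I(t)\to0$ by (6.4), we must have $a(w_2)=0$. Then (4.3), Proposition 5.3 (ii) and (6.3) give
$$(e^yu_t)''=e^yu_t^2-S_t,\qquad\|S_t(y)\|\le Ch(y)/t,\tag{9.2}$$
where $S_t(y):=e^{\overline m_t}w_2(t,y-\overline m_t)$.

Proposition 5.3 (ii) also shows that $-t^{3/2}dI/dt$ converges. By (6.4), its limit is $A/(2\sqrt\pi)$. Hence
$$A_t:=\int e^yu_t(y)^2\,dy\longrightarrow A_\infty:=\frac{e^{C_B}}{2\sqrt\pi}\,A,\tag{9.3}$$
and $A_\infty$ is invertible.

*Step 2: $\mu_t$ converges in norm.* For $t'\ge t$, let $z:=e^y(u_{t'}-u_t)$. By (9.2), $\|z''-(u_t+u_{t'})z\|\le Ch/t$. Integrating (9.2) from $-\infty$ gives, for $y\ge0$,
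$$z'(y)=A_{t'}-A_t-\int_y^\infty e^x(u_{t'}^2-u_t^2)\,dx+O\big((1+y)^2/t\big).$$
Take $R=\log t$. By (9.1) and (9.3), $\|z(R)\|=o(R)$, uniformly in $t'\ge t$. Lemma 9.1 then gives $\|z\|\le o(1)h$ on $(-\infty,R]$.

Together with (9.1), this shows that $\mu_t$ converges to a function $\Omega$, and that
$$\sup_y\,(1+\bar y_+)^2\|\mu_t(y)-\Omega(y)\|\to0.\tag{9.4}$$
All derivatives of $\mu_t$ are uniformly bounded, so they converge too. Thus $\Omega$ and $U:=1-\Omega$ satisfy (9.1), and $(e^yU)''=e^yU^2$.

The function $\chi:=e^y\Omega'=e^yU-(e^yU)'$ satisfies
$$\chi''=2U\chi,\qquad\|\chi\|+\|\chi'\|\le Ch,\qquad\int e^{-y}\chi\,dy=1.$$
By (9.3) and dominated convergence, $(e^yU)'\to A_\infty$ as $y\to\infty$. Hence $\chi(y)/y\to A_\infty$. From now on we fix $R\ge0$, independent of $t$, such that $\chi(R)$ is invertible.

*Step 3: the integral of $\mu_t-\Omega$.* In the definition of $\mu$, substitute $r=x+X_1(t)$, where the process starts at $0$. This gives
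$$\int\big(\mu(t,x)-\mathbf P(x+X_1(t)>0)\big)\,dx=\int_0^L\Big(\mathrm{law}\big((r+\mathscr N'(t))|_{[0,L]}\big)-1\Big)\,dr.$$
The right-hand side is $\Phi(\nu_t)$, for a linear map $\Phi$ of norm at most $2L$. Moreover,
$$\int\big(\mathbf P(x+X_1(t)>0)-\mathbf 1_{\{x+\overline m_t>0\}}\big)\,dx=M(t)-\overline m_t=\mathbf EW,$$
which does not depend on $t$. So $\int(\mu_t-\mu_{t'})\,dy=\Phi(\nu_t-\nu_{t'})$. Letting $t'\to\infty$ and using Theorem 2.2,
$$\Big\|\int(\mu_t-\Omega)\,dy\Big\|\le C/t.\tag{9.5}$$

*Step 4: the speed.* Now let $z:=e^y(\mu_t-\Omega)$ and $\Gamma_t:=\sup_y\|z(y)\|/H(y)$, which is finite by (9.1). By (9.2),
$$z''-2Uz=(\Omega-\mu_t)z+S_t.$$
By (9.4), the right-hand side has norm at most $\varepsilon_th$, where
$$\varepsilon_t=C/t+o(1)\,\Gamma_t.$$
Put $c:=z(R)\chi(R)^{-1}$ and $\tilde z:=z-c\chi$. Then $\tilde z(R)=0$ and $\|\tilde z''-2U\tilde z\|\le\varepsilon_th$.

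On $(-\infty,R]$, Lemma 9.1 gives $\|\tilde z\|\le C\varepsilon_th$. Integrating the equation gives the same bound for $\tilde z'$. For $y\ge R$, Taylor's formula gives
$$\|\tilde z(y)\|\le C\varepsilon_tH(y)+2\int_R^y(y-x)\,\|U(x)\|\,\|\tilde z(x)\|\,dx.$$
Since $\int_R^\infty\|U\|H<\infty$, Gronwall's lemma applies to $\|\tilde z\|/H$. With one more integration of the equation, we get $\|\tilde z\|+\|\tilde z'\|\le C\varepsilon_tH$ on all of $\mathbb R$.

By (9.5), the element $c=\int e^{-y}(z-\tilde z)\,dy$ has norm at most $C\varepsilon_t$. Therefore $\|z\|+\|z'\|\le C\varepsilon_tH$. In particular $\Gamma_t\le C/t+o(1)\Gamma_t$, so $\varepsilon_t\le C/t$ for large $t$. Since $\mu_t'-\Omega'=e^{-y}(z'-z)$,
$$\int\|\mu_t'-\Omega'\|\,dy\le C/t.\tag{9.6}$$

*Step 5: conclusion.* By Lemma 4.4, (7.2) and (9.6), the joint law of $\overline m_t-X_1(t)$ and $(\mathscr N'(t)-\delta_0)|_{[0,L]}$ is within $C/t$ of $\nu\,\Omega'(y)\,dy$ in total variation. As in Section 7, weak convergence identifies this limit with the law of $(-W,(\mathscr L'-\delta_0)|_{[0,L]})$. This proves the theorem with $\overline m_t$ in place of $\widetilde m_t$.

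The equation for $\Omega$ and (9.1) give $\int\|\Omega''\|<\infty$. So a change of $O(1/t)$ in the centering costs $O(1/t)$, and it remains to check that $\overline m_t=\widetilde m_t+O(1/t)$.

The variable $W$ has a positive continuous density. By what we have just proved, the median of $X_1(t)$ is therefore $\overline m_t+\mathrm{med}(W)+O(1/t)$. On the other hand, $f(t,x):=g(t,x-2t)$ solves $\partial_tf=\partial_x^2f+f-f^2$ with $f(0,\cdot)=\mathbf 1_{(-\infty,0]}$. Graham [12] proved that its level $1/2$ is located at
$$2t-\frac32\log t+\text{const}-\frac{3\sqrt\pi}{\sqrt t}+\frac98(5-6\log2)\frac{\log t}t+O\Big(\frac1t\Big).$$
This location is $2t$ minus the median of $X_1(t)$. So $\overline m_t-\widetilde m_t$ is a constant plus $O(1/t)$. The constant is zero because both centerings equal $m_t+o(1)$. $\square$

## References

[1] E. Aïdékon, J. Berestycki, É. Brunet and Z. Shi. Branching Brownian motion seen from its tip. *Probab. Theory Related Fields* 157 (2013). arXiv:1104.3738.

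[2] J. An, C. Henderson and L. Ryzhik. Front location determines convergence rate to traveling waves. arXiv preprint (2023).

[3] L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. *Probab. Theory Related Fields* 157 (2013).

[4] J. Berestycki, É. Brunet and B. Derrida. Exact solution and precise asymptotics of a Fisher-KPP type front. *J. Phys. A* 51 (2018).

[5] A. Bovier and L. Hartung. Extended convergence of the extremal process of branching Brownian motion. arXiv:1412.5975.

[6] M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. *Mem. Amer. Math. Soc.* 44 (1983).

[7] É. Brunet and B. Derrida. Statistics at the tip of a branching random walk and the delay of traveling waves. arXiv:0905.0613.

[8] É. Brunet and B. Derrida. A branching random walk seen from the tip. arXiv:1011.4864.

[9] X. Chen, A. Chowdhury, A. Shekhar and S. Zhu. Locally finite fixed points of branching Brownian motion. arXiv:2608.23202.

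[10] A. Cortines, L. Hartung and O. Louidor. The structure of extreme level sets in branching Brownian motion. *Ann. Probab.* 47 (2019).

[11] U. Ebert and W. van Saarloos. Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts. *Physica D* 146 (2000).

[12] C. Graham. Precise asymptotics for Fisher-KPP fronts. *Nonlinearity* 32 (2019). arXiv:1712.02472.

[13] F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik. A short proof of the logarithmic Bramson correction in Fisher-KPP equations. *Netw. Heterog. Media* 8 (2013).

[14] L. Hartung, O. Louidor and T. Wu. On the growth of the extremal and cluster level sets in branching Brownian motion. arXiv:2405.17634.

[15] Y. H. Kim and O. Zeitouni. The shape of the front of multidimensional branching Brownian motion. arXiv preprint (2024).

[16] S. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. *Ann. Probab.* 15 (1987).

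[17] N. Levinson. The asymptotic nature of solutions of linear systems of differential equations. *Duke Math. J.* 15 (1948).

[18] T. Madaule. Convergence in law for the branching random walk seen from its tip. *J. Theoret. Probab.* 30 (2017).

[19] H. P. McKean. Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov. *Comm. Pure Appl. Math.* 28 (1975).

[20] L. Mytnik, J.-M. Roquejoffre and L. Ryzhik. Fisher-KPP equation with small data and the extremal process of branching Brownian motion. *Adv. Math.* 396 (2022).

[21] J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Refined long-time asymptotics for Fisher-KPP fronts. *Commun. Contemp. Math.* 21 (2019).

[22] E. Spezzano. Fisher-Rao geometry of gluon saturation fronts. arXiv:2611.02459.
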